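\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{question}{Question}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ho}{H}

\newcommand{\Ktac}{\mathbf{K}_{\rm tac}}
\newcommand{\Dsg}{\mathbf{D}^{\rm b}_{\rm sg}}
\newcommand{\DG}{\mathbf{D}^{\rm b}_{\rm G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}

\begin{document}

\title{Total reflexivity is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

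\begin{abstract}
We study the problem of verifying effectively that a module has finite Gorenstein dimension. Over every field, we exhibit a commutative local algebra of dimension $24$ for which no algorithm decides whether a given module is totally reflexive. Equivalently, the zero objects of its Gorenstein defect category cannot be recognized. The fourth power of the maximal ideal is zero, and among finite commutative local rings this is best possible. As a consequence, it is also undecidable whether a module is semidualizing, and whether Ext vanishes eventually over a fixed Gorenstein ring.
\end{abstract}

\maketitle

\section{Introduction}

A finitely generated module $N$ over a commutative Noetherian local ring $R$ is \emph{totally reflexive} if it is reflexive and
\begin{equation}\tag{$\mathrm{TR}_i$}
\Ext_R^i(N,R)=0=\Ext_R^i(N^*,R)
\end{equation}
for every $i \ge 1$, where $N^*=\Hom_R(N,R)$. Auslander and Bridger based their theory of Gorenstein dimension on these modules (cf.\ \cite{AuslanderBridger}). Freeness can be read off from a presentation matrix, whereas total reflexivity consists of infinitely many conditions. The problem of whether they can be verified effectively is raised by Jorgensen and \c{S}ega in the introduction to \cite{JorgensenSega}, following Avramov \cite[Section 2]{Avramov}; see also Yoshino \cite{Yoshino2}.

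Jorgensen and \c{S}ega proved that the number of conditions to be checked cannot be bounded in terms of the ring alone, and that the conditions on $N$ do not imply those on $N^*$. Further independence results, for noncommutative algebras, are due to Ringel and Zhang \cite{RingelZhang}. These results rule out particular tests. They do not exclude a bound computed from a presentation of the module, or a test of some other kind. Moreover, the examples require a scalar of infinite multiplicative order, and so they say nothing about finite rings.

Here we prove that no test of any kind exists. Let $k$ be an arbitrary field, and let $R$ be the quotient of $k[x_0,x_1,y_0,y_1,u_0,u_1,z]$ by the quadrics
\begin{gather*}
x_ax_b, \quad y_ay_b, \quad u_au_b, \quad z(u_a-x_a) \qquad (a,b \in \{0,1\}),\\
z^2, \quad x_0y_1, \quad x_1y_0, \quad x_0y_0-x_1y_1.
\end{gather*}
This is a local algebra with Hilbert series $1+7t+13t^2+3t^3$. Our main result, Theorem \ref{main}, attaches to every Turing machine a matrix of linear forms over $R$, with coefficients $0$ and $\pm 1$, whose cokernel is totally reflexive precisely when the machine does not halt.

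The result can be restated in terms of the work of Bergh, Jorgensen and Oppermann \cite{BJO}. Extending a theorem of Buchweitz \cite{Buchweitz}, they use brutal truncation to embed the homotopy category of totally acyclic complexes in the singularity category, and call the quotient the Gorenstein defect category. A module vanishes there exactly when the tail of its resolution is the tail of a totally acyclic complex. In Section \ref{complexes} we attach a doubly infinite complex to every finite automaton which reads and writes binary digits. Its homology detects the periodic runs in which the output is a shift of the input: shifts in one direction are seen in the part which the truncation keeps, and shifts in the other direction in the part which it discards. In Section \ref{undecidability} we show that the existence of such a run is undecidable, and draw the consequences.

Undecidability entered the homological algebra of local rings through the work of Anick on Hilbert and Poincar\'e series \cite{Anick}. Some of our ingredients also have earlier sources. Roos used Hochschild homology to produce badly behaved modules over tensor products of Koszul algebras \cite{Roos}, and the homology we compute is Hochschild homology with coefficients. The automaton takes over the role of the scalar in the examples of Gasharov and Peeva \cite{GasharovPeeva} and of \cite{JorgensenSega}. Comparing the history of a computation with a shift of itself is the standard way of treating Post's correspondence problem \cite{Post}.

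Finally, we show that the Loewy length of $R$ cannot be lowered when $k$ is finite: over a finite commutative local ring with radical cube zero, total reflexivity is decidable.

\section{Preliminaries}

All modules are finitely generated. We fix a field $k$; unadorned tensor products are taken over $k$, and $D$ denotes $\Hom_k(-,k)$.

Let $\Lambda$ be a commutative Noetherian local ring. A complex $T$ of free $\Lambda$-modules is \emph{totally acyclic} if both $T$ and $\Hom_\Lambda(T,\Lambda)$ are acyclic. The totally reflexive modules are precisely the cokernels of the differentials in such complexes. By \cite[Theorem 3.1]{BJO}, discarding the terms of negative degree defines a fully faithful triangle functor
$$\beta \colon \Ktac(\proj \Lambda) \to \Dsg(\Lambda)$$
from the homotopy category of totally acyclic complexes to the singularity category. Its essential image is thick, and the Verdier quotient by this image is the \emph{Gorenstein defect category} $\DG(\Lambda)$. We record a well known fact.

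\begin{lemma}\label{zero}
A module $N$ over a commutative Artin local ring $\Lambda$ is zero in $\DG(\Lambda)$ if and only if it has finite Gorenstein dimension, if and only if it is totally reflexive.
\end{lemma}

\begin{proof}
A totally reflexive module is resolved by the truncation of a totally acyclic complex, so it lies in the essential image of $\beta$. The complexes of finite Gorenstein dimension form a thick subcategory of the bounded derived category, containing the perfect complexes and the truncations of the totally acyclic ones (cf.\ \cite[Section 2.3]{Christensen}). Hence a module which is zero in $\DG(\Lambda)$ has finite Gorenstein dimension. When finite, this dimension equals $\operatorname{depth}\Lambda-\operatorname{depth}N=0$ by the Auslander--Bridger formula, and then $N$ is totally reflexive.
\end{proof}

Next, we introduce the combinatorial objects which will be encoded by modules.

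\begin{definition}
An \emph{automaton} $\A$ over a finite alphabet $\Sigma$ consists of a finite set $Q$ of \emph{states} and a set $E \subseteq Q \times \Sigma \times \Sigma \times Q$ of \emph{transitions}. The transition $(q,a,b,q')$ leads from $q$ to $q'$, \emph{reads} $a$ and \emph{writes} $b$. A \emph{run} is a periodic sequence of transitions
$$(q_t,a_t,b_t,q_{t+1}), \qquad t \in \mathbb Z.$$
An integer $n$ is a \emph{lag} of $\A$ if there is a run with $b_t=a_{t+n}$ for all $t$.
\end{definition}

The automaton is \emph{deterministic} if for all $q$ and $a$, at most one transition starts in $q$ and reads $a$. It is \emph{even} if every closed path of transitions has even length. Its \emph{reverse} $\A^{\rm op}$ has the same states, and a transition $(q',a,b,q)$ for each $(q,a,b,q') \in E$. Reversing time shows that $n$ is a lag of $\A$ if and only if $-n$ is a lag of $\A^{\rm op}$. Since runs are periodic, an automaton with a lag has infinitely many positive lags.

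For $n \ge 0$, let $V_n$ be the vector space with basis the symbols $(a_n, \dots, a_1;q)$, where $a_i \in \Sigma$ and $q \in Q$. In particular $V_0=kQ$ has basis $Q$. For $n \ge 1$, define an endomorphism $\Theta_n$ of $V_n$ by
$$\Theta_n(a_n, \dots, a_1;q) = \sum_{(q,a_1,b,q') \in E} (b,a_n, \dots, a_2;q').$$
Thus the automaton takes a letter from one end of a queue, and appends its output at the other end. For the empty queue we set
$$\Theta_0(q)=\sum_{(q,a,a,q') \in E} q'.$$
The following lemma contains all the linear algebra we need about these maps.

\begin{lemma}\label{queue}
Let $\A$ be an automaton.
\begin{enumerate}
\item[(a)] If $n \ge 0$ is not a lag of $\A$, then $\Theta_n$ is nilpotent.
\item[(b)] If $\A$ is deterministic and even, and $n \ge 1$ is a lag of $\A$, then both $1$ and $-1$ are eigenvalues of $\Theta_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Form the directed graph whose vertices are the basis elements of $V_n$, with an arrow for each summand in the definition of $\Theta_n$. If $\Theta_n$ is not nilpotent, then this finite graph has arbitrarily long paths, and hence an oriented cycle. Repeating the cycle gives a run in which every letter written is read $n$ steps later.

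(b) Take a run with $b_t=a_{t+n}$, and put $v_t=(a_{t+n-1}, \dots, a_t;q_t)$. Since $\A$ is deterministic, we have $\Theta_n(v_t)=v_{t+1}$. Let $\ell$ be the least positive integer with $v_\ell=v_0$. Then $v_0, \dots, v_{\ell-1}$ are distinct basis elements, and $\ell$ is even because $q_\ell=q_0$. For $\varepsilon=\pm1$, the vector $\sum_{t=0}^{\ell-1}\varepsilon^tv_t$ is therefore an eigenvector with eigenvalue $\varepsilon$.
\end{proof}

\section{The complex of an automaton}\label{complexes}

In this section the alphabet is $\{0,1\}$. Consider the algebras
\begin{align*}
B &= k[x_0,x_1,y_0,y_1]/\bigl((x_0,x_1)^2+(y_0,y_1)^2+(x_0y_1,\,x_1y_0,\,x_0y_0-x_1y_1)\bigr),\\
C &= k[u_0,u_1]/(u_0,u_1)^2.
\end{align*}
The maximal ideal $\n$ of $B$ has basis $x_0,x_1,y_0,y_1,s$, where $s=x_0y_0=x_1y_1$, and $\n^2=ks$. Let $\lambda \colon B \to k$ give the coefficient of $s$. The form $(r,r') \mapsto \lambda(rr')$ is nondegenerate, with dual bases
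$$(e_j)=(1,x_0,x_1,y_0,y_1,s), \qquad (e_j')=(s,y_0,y_1,x_0,x_1,1),$$
and so $B$ is Gorenstein. Now put
$$A=B \otimes C, \qquad W=A/(u_0-x_0,\,u_1-x_1), \qquad R=A \ltimes W.$$
We identify $W$ with $B$, on which $u_a$ acts as $x_a$. The trivial extension $R$ is the ring from the introduction, with $z$ the generator of $W$, and its dimension is $18+6=24$. Since $B \cong DB$ as $B$-modules, we have $W \cong DW$ as $A$-modules. This gives isomorphisms
\begin{equation}\label{selfdual}
\Hom_A(X,W) \cong D(W \otimes_A X), \qquad \Ext^i_A(X,W) \cong D\Tor_i^A(W,X),
\end{equation}
natural in the $A$-module $X$.

\begin{definition}
Let $\A$ be an automaton. The $A$-module $M(\A)$ is the free $C$-module with basis $Q$, on which $B$ acts $C$-linearly by
$$y_aq=0, \qquad x_aq=\sum_{(q,a,b,q') \in E}u_bq'.$$
The $R$-module $N(\A)$ is $R \otimes_A M(\A)$.
\end{definition}

The product of any two of the four operators is zero, so they do define an action of $B$. The displayed equations form a presentation of $M(\A)$ over $A$, since the module they present is generated by $Q$ over $C$ and maps onto $M(\A)$. Therefore they also form a presentation of $N(\A)$ over $R$.

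Write $M=M(\A)$, and let $F \to M$ be the normalized bar resolution of $M$ over $B$. Thus $F_n=B \otimes \n^{\otimes n} \otimes M$, and the differential maps $r_0[r_1|\cdots|r_n]m$ to
$$r_0r_1[r_2|\cdots|r_n]m+\sum_{i=1}^{n-1}(-1)^ir_0[r_1|\cdots|r_ir_{i+1}|\cdots|r_n]m+(-1)^nr_0[r_1|\cdots|r_{n-1}]r_nm.$$
With $C$ acting on the last factor, this is a free resolution of $M$ over $A$. As $M$ is free over $C$, the augmented complex is contractible over $C$. We begin by continuing $F$ to negative degrees. Until Theorem \ref{dictionary}, we write $(-)^*$ for $\Hom_A(-,A)$.

\begin{lemma}\label{complete}
The module $M$ is reflexive, and $M^* \cong M(\A^{\rm op})$. If $F'$ is the bar resolution of $M^*$, then splicing $F$ and $(F')^*$ along $M \cong M^{**}$ gives a totally acyclic complex
$$T(\A) \colon \quad \cdots \to F_1 \to F_0 \to (F'_0)^* \to (F'_1)^* \to \cdots$$
over $A$, with $F_0$ in degree zero.
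\end{lemma}

\begin{proof}
For every $A$-module $X$, composition with $\lambda \otimes 1 \colon A \to C$ is a natural isomorphism $X^* \to \Hom_C(X,C)$. Its inverse sends $f$ to the map
\begin{equation}\label{tilde}
\widetilde f \colon m \mapsto \sum_j e_j' \otimes f(e_jm).
\end{equation}
These isomorphisms identify the biduality map of $M$ over $A$ with the one over $C$, so $M$ is reflexive. Let $\{f_q\}$ be the $C$-basis of $\Hom_C(M,C)$ dual to $Q$. Then $y_af_{q'}=0$ and $x_af_{q'}=\sum_{(q,a,b,q') \in E}u_bf_q$, which shows that $M^* \cong M(\A^{\rm op})$. Finally, the augmented complexes $F \to M$ and $F' \to M^*$ are contractible over $C$, and so they stay exact when we apply $(-)^* \cong \Hom_C(-,C)$. Hence both $T(\A)$ and its dual are acyclic.
\end{proof}

The complex $T(\A)$ is thus totally acyclic for every automaton. The lags become visible when it is tensored with $W$. We first treat the positive degrees.

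\begin{proposition}\label{homology}
Let $\A$ be an automaton, let $M=M(\A)$, and let $n \ge 1$.
\begin{enumerate}
\item[(a)] If neither $n$ nor $n+1$ is a lag of $\A$, then $\Tor^A_n(W,M)=0$.
\item[(b)] If $\A$ is deterministic and even, and $n$ is a lag of $\A$, then $\Tor^A_n(W,M) \neq 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $W \otimes_A F_n=B \otimes \n^{\otimes n} \otimes kQ$. This space has a basis of elements $\xi=r_0[r_1|\cdots|r_n]q$, where the $r_i$ belong to our basis of $B$, and $r_i \neq 1$ for $i \ge 1$. Write the differential as $\partial=\partial'+\partial''$, where $\partial''$ comes from the last term of the bar differential. Since $u_b$ acts on $W$ as $x_b$, we have
$$\partial''\xi=(-1)^n\sum_{(q,a,b,q') \in E}x_br_0[r_1|\cdots|r_{n-1}]q' \qquad \text{if } r_n=x_a,$$
and $\partial''\xi=0$ if $r_n \in \{y_0,y_1,s\}$.

(a) The map $\partial'$ is the differential of the bar resolution of $k$ over $B$, tensored with $kQ$. Let $h$ be the usual contraction, given by $h\xi=1[r_0|r_1|\cdots|r_n]q$ if $r_0 \in \n$ and $h\xi=0$ if $r_0=1$. In degree $n$ we have $\partial'h+h\partial'=1$, and therefore
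$$\partial h+h\partial=1+\Psi, \qquad \text{where } \Psi=\partial''h+h\partial''.$$
It follows that $\Psi$ preserves cycles and boundaries, and induces $-1$ on $\Ho_n(W \otimes_AF)$. It is therefore enough to show that $\Psi$ is nilpotent.

If $r_n \in \{y_0,y_1,s\}$, then $\Psi\xi=0$. Suppose that $r_n=x_a$, and let the sums below range over the transitions $(q,a,b,q')$. If $r_0=1$, then
$$\Psi\xi=(-1)^n\sum 1[x_b|r_1|\cdots|r_{n-1}]q',$$
and if $r_0 \in \n$, then
$$\Psi\xi=(-1)^{n+1}\sum x_b[r_0|r_1|\cdots|r_{n-1}]q'+(-1)^n\sum 1[x_br_0|r_1|\cdots|r_{n-1}]q'.$$
For $j \ge 1$, embed $V_j$ in $\n^{\otimes j} \otimes kQ$ by sending $(a_j, \dots, a_1;q)$ to $x_{a_j} \otimes \cdots \otimes x_{a_1} \otimes q$. Extend $\Theta_j$ to an endomorphism $\widehat\Theta_j$ of the larger space by
$$\widehat\Theta_j(r_1 \otimes \cdots \otimes r_{j-1} \otimes x_a \otimes q)=\sum x_b \otimes r_1 \otimes \cdots \otimes r_{j-1} \otimes q',$$
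letting it vanish when the last factor from $\n$ is $y_0$, $y_1$ or $s$. The image of $(\widehat\Theta_j)^j$ lies in $V_j$, and so $\widehat\Theta_j$ is nilpotent whenever $\Theta_j$ is. The formulas for $\Psi$ show that it preserves the subspace $1 \otimes \n^{\otimes n} \otimes kQ$. It acts there as $(-1)^n\widehat\Theta_n$, and on the quotient $\n^{\otimes (n+1)} \otimes kQ$ as $(-1)^{n+1}\widehat\Theta_{n+1}$. Both are nilpotent by Lemma \ref{queue}(a), hence so is $\Psi$.

(b) Define linear maps $\iota \colon V_n \to W \otimes_AF_n$ and $\iota' \colon V_n \to W \otimes_AF_{n-1}$ by
$$\iota(a_n, \dots, a_1;q)=1[x_{a_n}|\cdots|x_{a_1}]q, \qquad \iota'(a_n, \dots, a_1;q)=x_{a_n}[x_{a_{n-1}}|\cdots|x_{a_1}]q.$$
Since $(x_0,x_1)^2=0$, the middle terms of the differential vanish on the image of $\iota$, and we obtain
$$\partial \circ \iota=\iota' \circ (1+(-1)^n\Theta_n).$$
By Lemma \ref{queue}(b) there is a nonzero $v \in V_n$ with $\Theta_nv=(-1)^{n+1}v$. Then $\iota(v)$ is a nonzero cycle. In every basis element which occurs in a boundary, either $r_0 \in \n$, or $r_i=s$ for some $i \ge 1$. Consequently $\iota(v)$ is not a boundary.
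\end{proof}

The negative degrees are governed by the reverse automaton, and the two degrees adjacent to the splice by the empty queue.

\begin{proposition}\label{acyclic}
If $\A$ has no lag, then $W \otimes_AT(\A)$ is acyclic.
\end{proposition}

\begin{proof}
Note that $\A^{\rm op}$ has no lag either. The homology in degree $n \ge 1$ is $\Tor_n^A(W,M)$. Since $W \otimes_A(F')^* \cong \Hom_A(F',W)$, the homology in degree $-n-1$ is
$$\Ext^n_A(M^*,W) \cong D\Tor_n^A(W,M(\A^{\rm op})).$$
Both vanish by Proposition \ref{homology}(a). The homology in degrees $0$ and $-1$ is the kernel and the cokernel of the natural map
$$\nu \colon W \otimes_AM \to \Hom_A(M^*,W),$$
and it remains to prove that $\nu$ is bijective.

The module $W \otimes_AM$ is the quotient of $M$ by the span of the elements $(u_a-x_a)q$. Identify $(u_0,u_1)M$ with $V_1$, by letting $u_aq$ correspond to $(a;q)$. The span in question is then the image of $1-\Theta_1$, which is all of $V_1$ because $\Theta_1$ is nilpotent. Hence the elements $1 \otimes q$ form a $k$-basis of $W \otimes_AM$. The same argument for $\A^{\rm op}$, together with \eqref{selfdual}, shows that $\Hom_A(M^*,W)$ also has dimension $|Q|$. By \eqref{tilde}, the value of $\nu(1 \otimes q)$ on $\widetilde{f_{q'}}$ is
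$$\delta_{qq'}s+\sum_{\{(a,b) \,\mid\, (q,a,b,q') \in E\}}y_ax_b.$$
Since $y_ax_b=\delta_{ab}s$, this is $s$ times the coefficient of $q'$ in $(1+\Theta_0)(q)$. Now $1+\Theta_0$ is invertible by Lemma \ref{queue}(a). Therefore $\nu$ is injective, and hence bijective.
\end{proof}

Passing from $A$ to $R$ makes $W$ a part of the ring, and leads to the main result of this section.

\begin{theorem}\label{dictionary}
Let $\A$ be a deterministic even automaton over $\{0,1\}$, and let $N=N(\A)$. The following are equivalent.
\begin{enumerate}
\item The automaton $\A$ has no lag.
\item The complex $R \otimes_AT(\A)$ is totally acyclic over $R$.
\item The module $N$ is zero in $\DG(R)$.
\item The module $N$ is totally reflexive.
\item $\Ext_R^i(N,R)=0$ for all $i \ge 1$.
\end{enumerate}
If they fail, then the least $n \ge 1$ with $\Ext^n_R(N,R) \neq 0$ equals the least $n \ge 1$ with $\Tor_n^A(W,M(\A)) \neq 0$.
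\end{theorem}

\begin{proof}
Write $T=T(\A)$ and $M=M(\A)$. As complexes of $A$-modules,
$$R \otimes_AT \cong T \oplus (W \otimes_AT), \qquad \Hom_R(R \otimes_AT,R) \cong \Hom_A(T,A) \oplus D(W \otimes_AT).$$
Thus (1) implies (2) by Lemma \ref{complete} and Proposition \ref{acyclic}. If (2) holds, then the brutal truncation $R \otimes_AF$ of $R \otimes_AT$ is a free resolution of $N$. Hence $N \cong \beta(R \otimes_AT)$ in $\Dsg(R)$, and (3) holds. Lemma \ref{zero} shows that (3) implies (4), and (4) implies (5) by definition.

Suppose now that $\A$ has a lag. It then has a positive lag, so by Proposition \ref{homology}(b) there is a least $n \ge 1$ with $\Tor_n^A(W,M) \neq 0$. The complex $R \otimes_AF=F \oplus (W \otimes_AF)$ is exact in degrees $1, \dots, n-1$, and so its part in degrees $0, \dots, n$ is the beginning of a free resolution of $N$. For $1 \le i<n$ this gives
$$\Ext^i_R(N,R) \cong \Ext^i_A(M,A) \oplus \Ext_A^i(M,W)=0.$$
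By \eqref{selfdual}, there is a cocycle $f \colon F_n \to W$ which is not a coboundary. Let $\widehat f \colon R \otimes_AF_n \to R$ be its $R$-linear extension. It vanishes on the cycles of $F$, since these are boundaries, and it vanishes on all of $W \otimes_AF_n$, since $W^2=0$ in $R$. Thus $\widehat f$ vanishes on all cycles of degree $n$ in $R \otimes_AF$, and defines an element of $\Ext_R^n(N,R)$. This element is nonzero, because $\Hom_A(F,W)$ is a direct summand of the complex $\Hom_R(R \otimes_AF,R)$. This shows that (5) implies (1), and proves the last statement.
\end{proof}

\section{Undecidability}\label{undecidability}

In view of Theorem \ref{dictionary}, we must show that the existence of a lag is undecidable. We first allow an arbitrary alphabet. Turing machines are deterministic, have a tape which is infinite to the right, and are started on the first cell of a blank tape.

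\begin{proposition}\label{turing}
From a Turing machine one can compute a deterministic automaton, over some finite alphabet, which has a lag if and only if the machine halts.
\end{proposition}

\begin{proof}
Replace the machine by one which has a new initial state $s_0$ and simulates the given machine, marking the first cell and the cells it has visited. If the simulation halts, then the new machine erases its tape, moves to the first cell and enters $s_0$. It enters $s_0$ in no other way. The given machine halts if and only if the new one returns to its initial configuration.

Let $\Gamma$ be the tape alphabet of the new machine, $\square$ its blank symbol, and $S$ its set of states. Put $\Delta=\Gamma \sqcup (S \times \Gamma)$, and call the letters in $S \times \Gamma$ \emph{heads}. A \emph{configuration} of length $L$ is a word $c=c_1 \cdots c_L$ over $\Delta$ with exactly one head. It is \emph{initial} if it equals $(s_0,\square)\square\cdots\square$. Its successor $c^+$ is defined when the machine has a move which keeps the head within the $L$ cells. Let $\#$ be a new symbol, and put $c_0=c_{L+1}=\#$. As usual, the table of the machine gives a partial function $g$ of three letters, such that $c^+$ is defined if and only if $g(c_{t-1},c_t,c_{t+1})$ is defined for $1 \le t \le L$, in which case these values are the letters of $c^+$.

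A \emph{block} of length $L$ is a triple $(c,\kappa,p)$, consisting of a configuration of length $L$, a counter $0 \le \kappa<2^L$, and a parity $p \in \mathbb Z/2$. Define a partial map on blocks by
$$\phi(c,\kappa,p)=\begin{cases}(c^+,0,p+1) & \text{if $c$ is initial,}\\ (c^+,\kappa+1,p+1) & \text{if $c_1 \neq (s_0,\square)$ and $\kappa+1<2^L$,}\end{cases}$$
provided that $c^+$ is defined. We claim that $\phi$ has a periodic point if and only if the machine returns to its initial configuration. The counter cannot increase at every step of a periodic orbit, so such an orbit contains an initial configuration, and this configuration recurs. Conversely, suppose that the machine first returns after $\tau$ steps. If $c$ is the initial configuration of some length $L>\tau$, then $(c,\tau-1,0)$ is fixed by $\phi^{2\tau}$. This proves the claim.

Now let $\Sigma=(\Delta \times \{0,1\} \times \mathbb Z/2) \sqcup \{\#\}$. We write a block as a word of length $L$ over $\Sigma$, whose $t$th letter consists of $c_t$, the $t$th binary digit of $\kappa$ (least significant first), and $p$. For $a \in \Sigma$, let $\overline a$ be its component in $\Delta$, with $\overline\#=\#$. We construct an automaton which applies $\phi$ to blocks separated by $\#$, with a delay of one letter. Its states are the tuples
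$$(a^-,a,\gamma,\eta) \in \Sigma \times \Sigma \times \{0,1,*\} \times \{0,1\}.$$
Here $a^-$ and $a$ are the last two letters read, $\gamma$ is either a carry or the instruction $*$ to reset the counter, and $\eta$ counts heads. On reading $a^+$, the automaton moves to the state $(a,a^+,\gamma',\eta')$ according to the rules below. If a requirement is violated, then there is no transition.

\begin{itemize}
\item Suppose that $a=\#$. Require that $a^+ \neq \#$, and write $\#$. Put $\eta'=0$. Put $\gamma'=*$ if $\overline{a^+}=(s_0,\square)$, and $\gamma'=1$ otherwise.
\item Suppose that $a=(\overline a,d,p)$. If $\gamma=*$, then put $d'=0$ and $\gamma'=*$, and require that $a^-=\#$ or $\overline a=\square$. Otherwise, define the digits $d',\gamma'$ by $d+\gamma=d'+2\gamma'$. Put $\eta'=\eta+1$ if $\overline a$ is a head, and $\eta'=\eta$ if not, and require that $\eta' \le 1$. If $a^+ \neq \#$, then require that $a^+$ has parity $p$. If $a^+=\#$, then require that $\eta'=1$ and $\gamma' \neq 1$. Finally, require that $g(\overline{a^-},\overline a,\overline{a^+})$ is defined, and write $(g(\overline{a^-},\overline a,\overline{a^+}),d',p+1)$.
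\end{itemize}

This automaton is deterministic. In a run which never reads $\#$, all letters read have the same parity, and all letters written have the other parity. The output of such a run is therefore not a shift of its input. For the remaining runs, note that $\gamma$ and $\eta$ are initialized after each $\#$. The requirements then say that the inputs of these runs are precisely the periodic words
$$\cdots \#w_{-1}\#w_0\#w_1\# \cdots$$
in which each $w_i$ is a block on which $\phi$ is defined. The corresponding output is
$$\cdots \#\phi(w_{-1})\#\phi(w_0)\#\phi(w_1)\# \cdots,$$
delayed by one letter. If it is a shift of the input, then $\phi$ maps the finite nonempty set $\{w_i \mid i \in \mathbb Z\}$ to itself, and so has a periodic point. Conversely, if $(w_i)$ is a periodic orbit of $\phi$, then the output is a shift of the input. Together with the claim, this completes the proof.
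\end{proof}

The reduction to two letters is what allows us to work over a fixed ring.

\begin{lemma}\label{binary}
From a deterministic automaton $\A$ one can compute a deterministic even automaton $\A'$ over $\{0,1\}$, which has a lag if and only if $\A$ does.
\end{lemma}

\begin{proof}
After adding an unused letter if necessary, we may assume that the alphabet of $\A$ is $\{1, \dots, r\}$ with $r$ even. Encode the letter $j$ by the word $\langle j \rangle=110^j10^{r+1-j}$, of even length $m=r+4$. In a doubly infinite concatenation of codewords, the factor $11$ occurs precisely at the beginning of each codeword.

The states of $\A'$ are the triples $(q,b,w)$, where $q$ is a state of $\A$, $b$ is a letter, and $w$ is a proper, possibly empty, prefix of a codeword. In this state, $\A'$ can read a digit $d$ if $wd$ is a prefix of a codeword, and it then writes digit number $|w|+1$ of $\langle b \rangle$. If $|wd|<m$, then it moves to $(q,b,wd)$. If $wd=\langle a \rangle$, then we require that $\A$ has a transition $(q,a,b',q')$, and $\A'$ moves to $(q',b',\emptyset)$. This automaton is deterministic. It is even, since every transition increases $|w|$ by one modulo $m$.

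Up to a translation of time, the runs of $\A'$ correspond to the runs $(q_t,a_t,b_t,q_{t+1})$ of $\A$: the automaton $\A'$ writes $\langle b_{t-1} \rangle$ while it reads $\langle a_t \rangle$. A shift taking the input of such a run to its output must preserve the occurrences of $11$, so it is by a multiple of $m$. Moreover, $mn$ is a lag of $\A'$ if and only if $n+1$ is a lag of $\A$.
\end{proof}

We can now prove the result announced in the introduction. Call a matrix over $R$ \emph{elementary} if its entries are linear forms in the seven variables, with coefficients in $\{0,1,-1\}$. Such a matrix is a finite piece of data, whatever the field $k$ may be. Recall that a problem is \emph{$\Pi^0_1$-complete} if it is equivalent, under computable many-one reductions, to the complement of the halting problem.

\begin{theorem}\label{main}
Let $k$ be any field. From a Turing machine one can compute an elementary matrix over $R$, with cokernel $N$, such that the following are equivalent.
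\begin{enumerate}
\item The machine does not halt.
\item The module $N$ is totally reflexive.
\item The module $N$ has finite Gorenstein dimension.
\item The module $N$ is zero in $\DG(R)$.
\item $\Ext_R^i(N,R)=0$ for all $i \ge 1$.
\end{enumerate}
For cokernels of elementary matrices, each of the properties \textup{(2)--(5)} is $\Pi^0_1$-complete, and in particular undecidable.
\end{theorem}

\begin{proof}
By Proposition \ref{turing} and Lemma \ref{binary}, we can compute a deterministic even automaton $\A$ over $\{0,1\}$ which has a lag if and only if the machine halts. Let $N=N(\A)$. Its defining relations have the form $y_aq$, $x_aq$ or $x_aq-u_bq'$, and so they form an elementary matrix. The equivalences follow from Theorem \ref{dictionary} and Lemma \ref{zero}.

For the cokernel of an arbitrary elementary matrix, reflexivity and the vanishing of any single one of the groups in $(\mathrm{TR}_i)$ can be checked by linear algebra over the prime field of $k$. Hence, for each of (2)--(5), there is a search which halts precisely when the property fails.
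\end{proof}

The theorem applies, for instance, to a commutative ring with $2^{24}$ elements. Note the contrast with the singularity category: an $R$-module is zero in $\Dsg(R)$ if and only if it is free, and this is decidable. As a first consequence, the number of conditions to be checked outgrows every computable function.

\begin{corollary}\label{bound}
For every computable function $b \colon \mathbb N \to \mathbb N$, there are an integer $n$ and a reflexive $R$-module, presented by an elementary matrix on $n$ generators, which satisfies $(\mathrm{TR}_i)$ for $1 \le i \le b(n)$ but is not totally reflexive.
\end{corollary}

\begin{proof}
Otherwise, checking reflexivity and the first $b(n)$ conditions would decide property (2) of Theorem \ref{main}.
\end{proof}

Over a complete intersection, all the Ext groups of a pair of modules can be computed at once, as a finitely generated module over the ring of cohomology operators (cf.\ \cite{AvramovGrayson}). The next result shows that nothing of this kind is possible over Gorenstein rings. In the two remaining corollaries, algebras and modules are given by structure constants in the prime field.

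\begin{corollary}\label{gorenstein}
Let $G$ be the $36$-dimensional Gorenstein algebra $B \otimes B$, and view $B$ as a $G$-module through multiplication. For a $G$-module $X$, it is undecidable whether $\Ext_G^i(X,B)=0$ for all $i \ge 1$, and also whether this holds for all $i \gg 0$. The same is true for $\Tor^G_i(B,X)$.
\end{corollary}

\begin{proof}
Let $\A$ be a deterministic even automaton over $\{0,1\}$. The map $C \to B$ with $u_a \mapsto x_a$ makes $G$ an $A$-algebra, and the $G$-module $B$ restricts to $W$. Put $X=G \otimes_AM(\A)$. Since $F \to M(\A)$ is contractible over $C$, the complex $G \otimes_AF \cong B \otimes_CF$ is a free resolution of $X$. Hence $\Tor_i^G(B,X) \cong \Tor_i^A(W,M(\A))$, and $\Ext^i_G(X,B)$ is the dual of this space. By Proposition \ref{homology}, these groups vanish for all $i \ge 1$ if $\A$ has no lag, and are nonzero for infinitely many $i$ otherwise. Now apply Proposition \ref{turing} and Lemma \ref{binary}.
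\end{proof}

Recall that a module $K$ over a commutative Noetherian ring $\Lambda$ is \emph{semidualizing} if the homothety $\Lambda \to \Hom_\Lambda(K,K)$ is bijective and $\Ext^i_\Lambda(K,K)=0$ for all $i \ge 1$.

\begin{corollary}\label{semidualizing}
No algorithm decides, given a finite dimensional commutative local $k$-algebra and a module over it, whether the module is semidualizing.
\end{corollary}

\begin{proof}
Let $N$ be the module attached to a Turing machine in Theorem \ref{main}. Put $\omega=DR$, $\Lambda=R \ltimes N$ and $K=\Lambda \otimes_R\omega$, and let $P$ be a free resolution of $\omega$ over $R$. We show that $K$ is semidualizing if and only if $N$ is totally reflexive. Note that $\Tor_i^R(X,\omega) \cong D\Ext^i_R(X,R)$ for every $R$-module $X$.

Suppose that $N$ is totally reflexive. Then $\Lambda \otimes_RP$ is a free resolution of $K$, and $K \cong D(\Lambda^*)$ as $R$-modules, where $\Lambda^*=\Hom_R(\Lambda,R)$. Therefore
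$$\Ext^i_\Lambda(K,K) \cong \Ext_R^i(DR,D(\Lambda^*)) \cong \Ext^i_R(\Lambda^*,R).$$
This vanishes for $i \ge 1$. For $i=0$, it identifies the homothety with the biduality map $\Lambda \to \Lambda^{**}$, which is bijective.

Suppose that $N$ is not totally reflexive. By Theorem \ref{main}, there is a least $n \ge 1$ with $\Tor_n^R(N,\omega) \neq 0$. The part of $\Lambda \otimes_RP$ in degrees $0, \dots, n$ is the beginning of a free resolution of $K$. Let $Z$ be its module of cycles of degree $n$. Since $\Lambda$ is Artin local and $\Ho_n(\Lambda \otimes_RP) \neq 0$, there is a nonzero map $\varphi \colon Z \to K$ which vanishes on the boundaries. If $\Ext_\Lambda^{n+1}(K,K)=0$, then $\varphi$ extends to a $\Lambda$-linear map
$$\psi \colon \Lambda \otimes_RP_n \to K=\omega \oplus (N \otimes_R\omega).$$
The cycles in $P_n$ are boundaries, so $\psi$ vanishes on them. As $\omega$ is injective, the component $\psi_0 \colon P_n \to \omega$ of $\psi$ then factors through the differential $P_n \to P_{n-1}$. The restriction of $\psi$ to $N \otimes_RP_n$ is $N \otimes_R\psi_0$, and so $\psi$ also vanishes on the cycles in $N \otimes_RP_n$. This gives $\varphi=0$, a contradiction. Thus $K$ is not semidualizing.
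\end{proof}

The maximal ideal of $R$ satisfies $\m^4=0$. For finite rings, the following result shows that the exponent cannot be improved. The restriction on Betti numbers used in the proof is due to Yoshino \cite{Yoshino1} and to Christensen and Veliche \cite{ChristensenVeliche}; we include a short argument for the part we need.

\begin{proposition}\label{cube}
Let $(\Lambda,\m)$ be a commutative local ring with finitely many elements, and with $\m^3=0$. Then total reflexivity of $\Lambda$-modules is decidable.
\end{proposition}

\begin{proof}
If $\Lambda$ is Gorenstein, then every module is totally reflexive. Assume therefore that the length $r$ of its socle is at least two. Let $T$ be a totally acyclic complex whose differentials have entries in $\m$. Denote the rank of $T_n$ by $b_n$, and its module of cycles by $Z_n$. Then $Z_n$ is minimally generated by $b_{n+1}$ elements, and $\m^2Z_n=0$. The residue field is not totally reflexive, since $\Lambda$ is not Gorenstein, and so it is not a direct summand of $Z_n$. Hence $\m Z_n=\soc Z_n=\soc T_n$, and $Z_n$ has length $b_{n+1}+rb_n$. If $\ell$ is the length of $\Lambda$, then exactness gives
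$$\ell b_n=b_{n+1}+(r+1)b_n+rb_{n-1}.$$
The dual complex gives the same equation with $b_{n+1}$ and $b_{n-1}$ interchanged, and so $b_{n+1}=b_{n-1}$. Consequently, every totally reflexive module has bounded Betti numbers. As $\Lambda$ is finite, such a module has only finitely many minimal syzygies up to isomorphism.

Given a module $N$, first test whether it is reflexive. If so, put $X=N \oplus \Hom_\Lambda(N,\Lambda)$, and do the following for $j=1,2,\dots$. If $\Ext^j_\Lambda(X,\Lambda) \neq 0$, then stop: $N$ is not totally reflexive. Otherwise, if $\Omega^jX \cong \Omega^iX$ for some $i<j$, then stop: the remaining Ext groups repeat those already tested, so $N$ is totally reflexive. By the first paragraph, the procedure terminates.
\end{proof}

Over infinite fields this argument breaks down, since the syzygies need not repeat. The examples in \cite{JorgensenSega} have radical cube zero, and they suggest the following question, which our methods leave open.

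\begin{question}
Is total reflexivity decidable over finite dimensional commutative local $\mathbb Q$-algebras with $\m^3=0$?
\end{question}

We close with a concrete family. It shows that long initial vanishing of $\Ext_R(-,R)$, obtained in \cite{JorgensenSega} from a scalar of infinite order, already arises from very small automata over any field.

\begin{example}
Let $3 \le n<\ell$ with $\ell$ even. Let $\A$ have states $q_t$ for $t \in \mathbb Z/\ell$, and a single transition from $q_t$ to $q_{t+1}$ for each $t$. This transition reads $1$ if $t=n$ and $0$ otherwise, and it writes $1$ if $t=0$ and $0$ otherwise. The module $N=N(\A)$ has $\ell$ generators, all annihilated by $y_0$ and $y_1$, and its other relations are
\begin{align*}
x_0q_0&=u_1q_1, & x_1q_0&=0,\\
x_0q_n&=0, & x_1q_n&=u_0q_{n+1},\\
x_0q_t&=u_0q_{t+1}, & x_1q_t&=0 \qquad (t \neq 0,n).
\end{align*}
The automaton is deterministic and even, and its lags are the integers congruent to $n$ modulo $\ell$. By Proposition \ref{homology} and Theorem \ref{dictionary}, we have $\Ext_R^i(N,R)=0$ for $1 \le i \le n-2$, whereas at least one of $\Ext_R^{n-1}(N,R)$ and $\Ext_R^n(N,R)$ is nonzero. In particular, $N$ is a nonzero object of $\DG(R)$.
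\end{example}

\end{document}
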